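# A short proof of Popescu's multivariable moment theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu characterized the operator-valued moments of Poisson transforms on the Cuntz–Toeplitz algebra by an inequality $K_1\le K_2$ between kernels indexed by pairs of words. We give a short, self-contained proof for finitely or countably many generators and every admissible set of words. Necessity is the Schwarz inequality. For sufficiency we use only the pairs whose first word is a single letter. On those pairs, the inequality says exactly that the required row operator is well defined and contractive. No dilation theorem and no Hilbert space built from a kernel are needed. The argument also avoids a step of the original proof that fails for truncated data.

## 1. The theorem

Fix $n\in\{1,2,\dots,\infty\}$. Let $W$ be the set of finite words in $n$ letters, including the empty word $\emptyset$. We write $i,j$ for letters and $|\alpha|$ for the length of a word. Given operators $T_i$, put $T_{i_1\cdots i_k}=T_{i_1}\cdots T_{i_k}$ and $T_\emptyset=I$. A *row contraction* on a Hilbert space $H$ is a contraction $T=[T_1\ T_2\ \cdots]:H^{\oplus n}\to H$.

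The creation operators on the Fock space $\ell^2(W)$ are given by $S_ie_\gamma=e_{i\gamma}$. Since $S_i^*S_j=\delta_{ij}I$,

$$
S_\alpha^*S_\sigma=
\begin{cases}
S_\tau & \text{if }\sigma=\alpha\tau,\\
S_\tau^* & \text{if }\alpha=\sigma\tau,\\
0&\text{otherwise.}
\end{cases}
\tag{1}
$$

Hence the operators $S_\alpha S_\beta^*$ span a dense subspace of the Cuntz–Toeplitz algebra $\mathcal T=C^*(S_1,S_2,\dots)$. Let $\mathcal A$ be the closed span of the $S_\alpha$. A *Poisson transform* is a unital completely positive map $\mu:\mathcal T\to B(H)$ such that

$$
\mu(ax)=\mu(a)\mu(x)\qquad(a\in\mathcal A,\ x\in\mathcal A\mathcal A^*).
$$

A nonempty set $\Sigma\subseteq W$ is *admissible* if $\alpha\beta\in\Sigma$ implies $\beta\in\Sigma$. Put $\Lambda=\{(\alpha,\beta):\alpha\beta\in\Sigma\}$. For Hilbert spaces $E,H$ and a map $L:\Sigma\to B(E,H)$, define kernels on $\Lambda$ by

$$
K_1\big((\alpha,\beta),(\sigma,\gamma)\big)=L(\alpha\beta)^*L(\sigma\gamma),
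$$

$$
K_2\big((\alpha,\beta),(\sigma,\gamma)\big)=
\begin{cases}
L(\beta)^*L(\tau\gamma) & \text{if }\sigma=\alpha\tau,\\
L(\tau\beta)^*L(\gamma) & \text{if }\alpha=\sigma\tau,\\
0&\text{otherwise.}
\end{cases}
$$

The inequality $K_1\le K_2$ means that $\sum_{p,q\in\Lambda}\langle (K_2-K_1)(p,q)h_q,h_p\rangle\ge0$ for every finitely supported family $(h_p)$ in $E$.

**Theorem.** *Let $\Sigma$ be admissible and let $L:\Sigma\to B(E,H)$. The following are equivalent.*

**(a)** *There is a Poisson transform $\mu:\mathcal T\to B(H)$ with $L(w)=\mu(S_w)L(\emptyset)$ for all $w\in\Sigma$.*

**(b)** $K_1\le K_2$.

**(c)** *For every finitely supported family $(h_{i,\beta})$ in $E$, indexed by the pairs of a letter $i$ and a word $\beta$ with $i\beta\in\Sigma$,*

$$
\Big\|\sum_{i,\beta}L(i\beta)h_{i,\beta}\Big\|^2\le\sum_i\Big\|\sum_\beta L(\beta)h_{i,\beta}\Big\|^2 .
$$

For $E=H$, the equivalence (a)⇔(b) is Popescu's main theorem [1, Theorem 2.1]. Taking $E$ to be a subspace of $H$, or $E=\mathbb C$, gives his Corollary 2.2 and his vector-valued Theorem 2.3.

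## 2. Previous work and what is new

The moment problem for a single contraction goes back to Sebestyén [2]. Popovici and Sebestyén treated commuting contractions with a regular dilation [3] and operator-valued sequences [4]. Their announcement [5] lists, alongside a kernel inequality, an equivalent condition which for one contraction is exactly (c) with $n=1$ and $\Sigma=W$. So the one-step test is known for full data in one variable.

For arbitrary $n$ and $\Sigma$, the only proof I know is Popescu's [1]. For necessity, it uses the isometric dilation theorem for row contractions [6]. For sufficiency, it proceeds in five steps:

1. Build a Hilbert space $\mathcal K$ from $K_2$ by taking a quotient and completing.
2. Define shifts $V_i$ on $\mathcal K$ and argue that they are partial isometries with orthogonal ranges.
3. Construct a contraction $X:\mathcal K\to H$ and compute $X^*$ on the data.
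4. Set $T_i=XV_iX^*$ and verify the moment relations.
5. Quote from [7] the existence of the Poisson transform of a row contraction.

The new point here is that, for every $n$ and every admissible $\Sigma$, the part of $K_1\le K_2$ indexed by the pairs $(i,\beta)$ already defines the row contraction on $H$. This replaces steps 1–4 by the single formula (3) below. We also remove the dilation theorem from the proof of necessity. Step 2 of the original proof is invalid for general $\Sigma$, as Section 5 shows, so the shorter proof also closes a gap.

The individual tools are standard. They are the Schwarz inequality for completely positive maps [8], the argument of Douglas's factorization lemma [9], and Popescu's Poisson kernel [7] (see also [10, §3]). We prove what we use of each, including step 5. The proof therefore depends on none of the references.

## 3. Proof of the theorem

### (a) ⇒ (b)

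Since $\mu$ is multiplicative on $\mathcal A$, we have $\mu(S_\alpha)L(\beta)=L(\alpha\beta)$ for $(\alpha,\beta)\in\Lambda$. Together with (1), this gives

$$
(K_2-K_1)\big((\alpha,\beta),(\sigma,\gamma)\big)
=L(\beta)^*\big[\mu(S_\alpha^*S_\sigma)-\mu(S_\alpha)^*\mu(S_\sigma)\big]L(\gamma).
\tag{2}
$$

This kernel is positive by the Schwarz inequality

$$
\sum_{p,q=1}^m\langle\mu(a_p^*a_q)x_q,x_p\rangle-\Big\|\sum_{q=1}^m\mu(a_q)x_q\Big\|^2\ge0
\qquad(a_q\in\mathcal T,\ x_q\in H).
$$

To verify that inequality, put $a_0=I$ and $x_0=-\sum_{q=1}^m\mu(a_q)x_q$. Its left side is then the quadratic form of the positive matrix $[\mu(a_p^*a_q)]_{p,q=0}^m$ at $(x_0,\dots,x_m)$.

### (b) ⇒ (c)

For letters $i,j$ we have $K_2((i,\beta),(j,\gamma))=\delta_{ij}L(\beta)^*L(\gamma)$. So (c) is (b) for families supported on the pairs $(i,\beta)$.

### (c) ⇒ (a)

By (c), the rule

$$
\Big(\sum_\beta L(\beta)h_{i,\beta}\Big)_i\ \longmapsto\ \sum_{i,\beta}L(i\beta)h_{i,\beta}
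\tag{3}
$$

is a well-defined linear contraction from a subspace of $H^{\oplus n}$ into $H$. Extend it by continuity to the closure of that subspace, and by zero on the orthogonal complement. The result is a row contraction $T$ with

$$
T_iL(\beta)=L(i\beta)\qquad\text{whenever } i\beta\in\Sigma .
$$

Since $\Sigma$ is admissible, induction on $|w|$ gives $L(w)=T_wL(\emptyset)$ for all $w\in\Sigma$. The Poisson transform of $T$, constructed in the next lemma, therefore satisfies (a). ∎

The lemma is the background fact quoted in step 5 above. For completeness we include Popescu's proof from [7].

**Lemma.** *For every row contraction $T$ on $H$ there is a Poisson transform $\mu$ with $\mu(S_\alpha S_\beta^*)=T_\alpha T_\beta^*$ for all $\alpha,\beta\in W$.*

*Proof.* For $0<r<1$, put $R_i=rT_i$ and $\Delta=(I-r^2TT^*)^{1/2}$, so that $\|\Delta x\|^2=\|x\|^2-\sum_i\|R_i^*x\|^2$. Define $P:H\to\ell^2(W)\otimes H$ by

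$$
Ph=\sum_{\gamma\in W} e_\gamma\otimes\Delta R_\gamma^*h .
$$

The numbers $c_k=\sum_{|\gamma|=k}\|R_\gamma^*h\|^2$ satisfy $c_{k+1}\le r^2c_k$, so they tend to zero. Hence

$$
\|Ph\|^2=\sum_{k\ge0}(c_k-c_{k+1})=\|h\|^2,
$$

and $P$ is an isometry. Since $R_{i\gamma}^*=R_\gamma^*R_i^*$, we also have $(S_i^*\otimes I)P=PR_i^*$. Thus $\mu_r(a)=P^*(a\otimes I)P$ is unital, completely positive and contractive, and

$$
\mu_r(S_\alpha S_\beta^*)=r^{|\alpha|+|\beta|}\,T_\alpha T_\beta^* .
$$

As $r\to1$, the contractions $\mu_r$ converge pointwise in norm on a dense subspace, and hence on all of $\mathcal T$. The limit $\mu$ is unital and completely positive, and it has the stated values. The identity $\mu(ax)=\mu(a)\mu(x)$ holds for $a=S_\gamma$ and $x=S_\alpha S_\beta^*$. By linearity and continuity it holds for all $a\in\mathcal A$ and $x\in\mathcal T$. ∎

This completes the proof of the theorem. Nothing below is needed for it.

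## 4. Two complements

### The equality case

Formula (3) also gives Popescu's theorem on $*$-representations [1, Theorem 2.4].

**Corollary.** *We have $K_1=K_2$ if and only if there is a unital $*$-representation $\pi$ of $\mathcal T$ on a Hilbert space $\widehat H\supseteq H$ with $L(w)=\pi(S_w)L(\emptyset)$ for all $w\in\Sigma$.*

*Proof.* Enlarging $H$ does not change the kernels. If $\pi$ exists, then (2) with $\mu=\pi$ gives $K_2-K_1=0$.

Conversely, suppose $K_1=K_2$. Then (3) extends to an isometry from a closed subspace $M\subseteq H^{\oplus n}$ onto a closed subspace $N\subseteq H$. Let $\widehat H=H\oplus G$, where $G$ is infinite-dimensional and $\dim G\ge\dim H$. Both $\widehat H^{\oplus n}\ominus M$ and $\widehat H\ominus N$ have dimension $\dim G$, so the isometry extends to a unitary $T:\widehat H^{\oplus n}\to\widehat H$.

As before, $L(w)=T_wL(\emptyset)$. Since $T_i^*T_j=\delta_{ij}I$, the operators $T_\alpha T_\beta^*$ multiply by the same rules as the $S_\alpha S_\beta^*$. The Poisson transform of $T$ is therefore a $*$-representation. ∎

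### Why single letters suffice

Condition (c) says that the kernel

$$
D(i\beta,j\gamma)=\delta_{ij}L(\beta)^*L(\gamma)-L(i\beta)^*L(j\gamma)
$$

on $\Sigma\setminus\{\emptyset\}$ is positive. For finite $\Sigma$, this is a block matrix of order $|\Sigma|-1$, whereas $Q=K_2-K_1$ has order $\sum_{w\in\Sigma}(|w|+1)$.

For any $L$, the definitions show that $Q((\alpha,\beta),(\sigma,\gamma))=0$ when $\alpha$ or $\sigma$ is empty, and that

$$
Q\big((i\alpha,\beta),(j\sigma,\gamma)\big)=D(i\alpha\beta,j\sigma\gamma)+\delta_{ij}\,Q\big((\alpha,\beta),(\sigma,\gamma)\big).
$$

Iterating gives

$$
Q\big((\alpha,\beta),(\sigma,\gamma)\big)
=\sum_{\substack{\omega:\ \alpha=\omega\alpha',\ \sigma=\omega\sigma'\\ \alpha'\ne\emptyset,\ \sigma'\neq\emptyset}}D(\alpha'\beta,\sigma'\gamma).
$$

So $K_2-K_1$ is a sum of pullbacks of $D$, one for each prefix $\omega$, each extended by zero. This gives a purely algebraic proof of (c)⇒(b).

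## 5. A gap in the original proof for truncated data

In step 2, the operator $V_i$ of [1] acts on finitely supported functions on $\Lambda$. It moves the entry at $(\alpha,\beta)$ to $(i\alpha,\beta)$, and discards that entry if $i\alpha\beta\notin\Sigma$. The proof then passes to the quotient by the null space of $K_2$. This is valid when $\Sigma=W$, but in general $V_i$ does not preserve the null space.

**Example.** Take one letter $g$, with $\Sigma=\{\emptyset,g\}$, $E=H=\mathbb C$ and $L\equiv1$. Every entry of $K_1$ and $K_2$ equals $1$. The function $f=\delta_{(\emptyset,\emptyset)}-\delta_{(\emptyset,g)}$ has $K_2$-seminorm $0$, while $Vf=\delta_{(g,\emptyset)}$ has seminorm $1$.

The original argument goes on to conclude that $T_iL(\beta)=0$ whenever $\beta\in\Sigma$ and $i\beta\notin\Sigma$. In the example, this would force $T=0$, although the moment condition forces $T=1$. Formula (3) imposes no such extra condition, and the main theorem holds as stated.

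The extra conclusion is, however, used in the commutative version [1, Theorem 3.1]. That theorem asserts that data $\Gamma$ on a downward closed set $\Pi\subseteq\mathbb Z_+^n$ have the form $\Gamma(\mathbf k)=T^{\mathbf k}\Gamma(\mathbf 0)$ for a *commuting* row contraction, provided their lift to words satisfies $K_1\le K_2$.

This can fail for truncated $\Pi$. Take $\Pi=\{(0,0),(1,0),(0,1)\}$ and

$$
\Gamma(0,0)=I,\qquad
\Gamma(1,0)=A=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\Gamma(0,1)=A^* .
$$

Since $AA^*+A^*A=I$, the lifted data are moments of the row contraction $[A\ \ A^*]$. Hence $K_1\le K_2$. But any solution must have $T_1=A$ and $T_2=A^*$, and these do not commute.
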